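\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pf}{\centerline{\bf Proof:}\medskip}
\newcommand{\QED}{\hfill$\Box$\bigskip}

\begin{document}

\title{Quasilinear systems with the same characteristic webs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a genuinely nonlinear, strictly hyperbolic system $u_t=V(u)u_x$ with $n\geq 3$ components is determined, up to a reciprocal transformation, by the characteristic webs on its solutions. Neither Riemann invariants nor integrability is assumed, and one generic solution is enough to tell two given systems apart. As a consequence, two such systems are linked by a B\"acklund transformation only if they are reciprocally equivalent. The known classification of systems with linearizable webs, and its conjectured extension to three components, correspond to one particular choice of the second system. An explicit example shows that the theorem can fail in the presence of linearly degenerate fields. Systems are real analytic and the results are local.
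\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the question of how much the characteristics of a quasilinear system
\begin{equation}\label{S}
u_t=V(u)u_x,\qquad u\in U\subset\R^n,
\end{equation}
know about the system itself. The matrix $V$ is real analytic and has $n$ distinct real eigenvalues $\lambda^i$, with analytic right and left eigenvectors $r_i$ and $l^i$. We treat the $r_i$ as vector fields on $U$. Solutions are of class $C^\infty$. We write $S$ for system (\ref{S}) and $\tilde S$ for a second system of the same kind and size, whose attributes carry tildes. The following notions enter the main statement.

\medskip
\noindent{\bf Characteristic webs.} Put $\theta^i=dx+\lambda^i(u)dt$. A map $u(x,t)$ solves (\ref{S}) exactly when
\begin{equation}\label{du}
du=\sum_i p_i\,r_i\,\theta^i
\end{equation}
for some functions $p_i$. On a solution, the foliations $\theta^i=0$ form the {\it characteristic web}. Two webs are {\it isomorphic} if a local diffeomorphism of the plane carries one to the other. See \cite{BB,PP} for web geometry.

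\medskip
\noindent{\bf Reciprocal maps.} Let $\alpha=A\,dt+B\,dx$ and $\beta=M\,dt+N\,dx$ be independent 1-forms whose coefficients depend on $u$ and which are closed on all solutions. The {\it reciprocal transformation} $d\tilde x=\alpha$, $d\tilde t=\beta$ keeps the eigenvectors and replaces the speeds by
\begin{equation}\label{speed}
\frac{\lambda^iB-A}{M-\lambda^iN}.
\end{equation}
A {\it reciprocal map} from $S$ to $\tilde S$ consists of an analytic reciprocal transformation over an open set $U_0\subset U$ and an analytic map $\Phi:U_0\to\tilde U$. We require that, for a suitable numbering, $d\Phi(r_i)$ be a multiple of $\tilde r_i$ and the speeds (\ref{speed}) be equal to $\tilde\lambda^i\circ\Phi$. Such a map sends solutions to solutions and preserves their webs. If there is one for which $\Phi$ is a local diffeomorphism, the systems are {\it reciprocally equivalent}.

\medskip
\noindent{\bf Nondegeneracy.} We call $S$ {\it nondegenerate} if, at every point and for every $k$, either $r_k\lambda^k\neq0$ or the cross-ratio of some four speeds has a nonzero derivative along $r_k$. Genuinely nonlinear systems, those with $r_k\lambda^k\ne0$ for all $k$, are nondegenerate.

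\medskip
\noindent{\bf Generic solutions.} Let ${\cal S}_T$ be the space of solutions of $S$ on $(\R/\mathbb Z)\times[-T,T]$, with the $C^\infty$ topology. Up to a translation, every germ of a solution occurs in ${\cal S}_T$ for small $T$. A property holds for a {\it generic} solution if it fails only on a meagre subset of each ${\cal S}_T$.

Let $J^k$ be the space of jets $j^ku=(u,u_1,\dots,u_k)$, where $u_m=\partial_x^mu$. By well-posedness of the Cauchy problem \cite[Ch.~2]{Maj}, restriction to any circle $t={\rm const}$ identifies ${\cal S}_T$ with an open subset of $C^\infty(\R/\mathbb Z,\R^n)$. Hence ${\cal S}_T$ is a Baire space, and evaluation of $j^ku$ at a point is a continuous open map ${\cal S}_T\to J^k$.

\medskip
\noindent{\bf B\"acklund maps.} Consider equations $y_x=F$, $y_t=G$ for $y\in\R^d$, $d\geq 0$, that are compatible on all solutions of $S$; this is a covering in the sense of \cite{KV}. A {\it B\"acklund map} from $S$ to $\tilde S$ is given by such equations and by functions $\tilde x,\tilde t,\tilde u$ that turn each pair $(u,y)$ into a solution $\tilde u(\tilde x,\tilde t)$ of $\tilde S$. All of $F,G,\tilde x,\tilde t,\tilde u$ are analytic functions of $(x,t,j^ku,y)$ on some box. We also require that the resulting solutions obey no extra constraint: $\tilde x,\tilde t,\tilde u,\tilde u_{\tilde x},\tilde u_{\tilde x\tilde x},\dots$ are functionally independent.

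\medskip
Webs have been used to recognize two reciprocal classes.

\begin{theorem}{\rm\cite{F2,F3,AFN}}\label{known}
Let $S$ be written in Riemann invariants, $R^i_t=\lambda^i(R)R^i_x$.

\noindent (i) For $n\geq3$, all its characteristic webs are parallelizable if and only if a reciprocal transformation makes the speeds constant.

\noindent (ii) For $n\geq4$, all its characteristic webs are linearizable if and only if a reciprocal transformation turns it into uncoupled Hopf equations $R^i_t=f^i(R^i)R^i_x$.
\end{theorem}

Part (i) is due to Ferapontov. Part (ii) is due to Agafonov, Ferapontov and Novikov \cite{AFN}, who conjectured that it holds for $n=3$ as well. Their proof starts from an explicit differential criterion for linearizability. No such criterion is available for the class of webs of a general system. Reciprocal invariants \cite{F1} and hydrodynamic surfaces \cite{F4} allow one to compare two systems once their dependent variables have been matched. An isomorphism of webs provides no such matching, since it may depend on the solution in an arbitrary way.

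Our aim is to show that webs nevertheless recognize the reciprocal class of every nondegenerate system.

\begin{theorem}\label{main}
For nondegenerate systems $S$ and $\tilde S$ with $n\geq3$ components, the following conditions are equivalent:

\noindent (a) For a non-meagre set of solutions in some ${\cal S}_T$, a germ of the characteristic web is isomorphic to a germ of a characteristic web of $\tilde S$.

\noindent (b) There is a B\"acklund map from $S$ to $\tilde S$.

\noindent (c) $S$ and $\tilde S$ are reciprocally equivalent.
\end{theorem}

Thus, if two such systems are not reciprocally equivalent, then no germ of the web on a generic solution of one of them occurs on any solution of the other. The bound on $n$ is needed because all 2-webs are locally isomorphic.

The proof rests on a general statement, Theorem \ref{lift}: a structure of finite type that exists on a generic solution can be given by a formula in $u$ alone. In Section \ref{webs} we apply it to isomorphisms of webs. There only $\tilde S$ has to be nondegenerate, and the conjecture of \cite{AFN} is obtained as a special case. Section \ref{back} deals with B\"acklund maps, and Section \ref{deg} shows that nondegeneracy cannot be dropped.

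\section{Structures of finite type on solutions}

Let $O\subset U\times\R^\ell$ be an open set with points $w=(u,v)$. Vectors of the form $(0,h)$ are called {\it vertical}. We consider equations for a map $w(x,t)$ of the form
\begin{equation}\label{E}
C(w)=0,\qquad E(w)\,dw=0.
\end{equation}
Here $C$ is an analytic vector function, and $E(w)$ is a linear operator, analytic in $w$, acting on $\R^{n+\ell}$-valued covectors of the $(x,t)$-plane. Put ${\cal P}=\{C=0\}$.

A {\it lift} of a solution $u$ of $S$ is a smooth solution $w=(u,v)$ of (\ref{E}) on some disc. A {\it hydrodynamic lift} is an analytic section $\sigma:U_0\to{\cal P}$ over an open set $U_0\subset U$ such that
$$
E(\sigma)\big(d\sigma(r_i)\otimes\theta^i\big)=0,\qquad i=1,\dots,n.
$$
By (\ref{du}), $\sigma\circ u$ is then a lift of every solution with values in $U_0$. Let $\Sigma\subset{\cal P}$ be the union of the images of all hydrodynamic lifts.

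We say that (\ref{E}) is of {\it finite type} if $E(w)(e\otimes\kappa)\neq0$ for all $w\in\cal P$, all complex vertical vectors $e\neq0$ and all complex covectors $\kappa\ne0$. This is the classical condition (see \cite{Sp}), imposed on the unknown $v$ only.

\begin{theorem}\label{lift}
If {\rm(\ref{E})} is of finite type, then every lift of a generic solution of $S$ takes its values in $\Sigma$.
\end{theorem}

\Pf

\noindent{\it Step 1. A connection.} Fix $w\in\cal P$ and consider the constant coefficient operator $P\mapsto E(w)dP$ on functions with vertical values. The maximal minors of its symbol have no common zero in $\mathbb C^2\setminus0$. By the Nullstellensatz they generate all monomials of some degree $s\geq 1$. By Cramer's rule they annihilate, as differential operators, every solution $P$. Therefore:
\begin{quote}
$(*)$ a homogeneous vertical polynomial $P$ of degree $\geq s$ with $E(w)dP=0$ is zero.
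\end{quote}
Since $P$ may be differentiated, $(*)$ follows from its case of degree $s$, which is an open condition on $w$. Countably many neighbourhoods cover $\cal P$, so we may assume that $(*)$ holds throughout $O$ with one $s$.

Applying $(*)$ to $(0,h)(x+\lambda^it)^s$, we see that the linear equation
$$
E(w)\big((r_i,h)\otimes\theta^i\big)=0
$$
has at most one solution $h$. Let $h_i(w)$ be its least squares solution, which is analytic on $O$, and put $X_i=(r_i,h_i)$. Define the matrix $H(w)$ by $Hr_i=h_i$. The form $\omega=dv-H\,du$ has kernel spanned by the $X_i$, and
\begin{equation}\label{domega}
d\omega=-\Omega-\sum_\mu(\partial_vH_\mu\cdot\omega)\wedge du^\mu .
\end{equation}
Here $H_\mu$ are the columns of $H$, and the curvature $\Omega$ is a vector-valued 2-form in the $du^\mu$.

Let $\Psi$ be the list of functions $C$, $E(X_i\otimes\theta^i)$ and the coefficients of $\Omega$. We claim that $\Sigma$ is the common zero set of $\Psi$ and all its iterated derivatives along the $X_i$. The image of a hydrodynamic lift is an integral manifold of the $X_i$ on which $\Psi=0$, which gives one inclusion. Conversely, suppose that all these functions vanish at $w=(u,v)$. Lift the rays issuing from $u$ to curves through $w$ that are tangent to $\ker\omega$. They fill an analytic section, on which $\Psi=0$ by analyticity. By (\ref{domega}), the restriction of $\omega$ to this section satisfies a homogeneous linear ODE along the rays, with zero initial value. So it vanishes, and the section is a hydrodynamic lift.

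In particular $\Sigma$ is closed. Replacing $O$ by $O\setminus\Sigma$, we reduce the theorem to the following assertion: {\it if a non-meagre set of solutions in ${\cal S}_T$ have lifts, then a hydrodynamic lift exists.}

\medskip
\noindent{\it Step 2. The lifts can be chosen coherently.} By a {\it chart} of dimension $d$ we mean a box ${\cal B}\subset J^k\times\R^d$, for some $k$, together with analytic functions $F,G,v$ on it such that $(u,v)\in O$. A lift {\it fits} the chart if there is a function $y(x,t)$ with
\begin{equation}\label{chart}
y_x=F(j^ku,y),\qquad y_t=G(j^ku,y),\qquad w=\big(u,v(j^ku,y)\big).
\end{equation}
The chart is {\it large} if the solutions having a lift that fits it form a non-meagre set.

Large charts exist. Indeed, differentiate $E(w)dw=0$ exactly $s-1$ times. By $(*)$ the resulting equations can be solved analytically for the derivatives of $v$ of order $s$. Take for $y$ the derivatives of $v$ of orders $0,\dots,s-1$. Every lift then locally fits one of countably many charts, and one of these must be large.

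Choose a large chart with the least possible $d$. Let $\varphi(j^mu,y)$, $m\geq k$, be an analytic function on the preimage of $\cal B$ in $J^m\times\R^d$ that vanishes along all lifts fitting the chart. We claim that $\varphi\equiv0$.

Suppose not. The set $K$ of jets $j$ with $\varphi(j,\cdot)\equiv0$ is then nowhere dense. At a zero $(j,y)$ of $\varphi$ with $j\notin K$, some derivative $\partial_y^\gamma\varphi$ vanishes while its $y$-gradient does not. So these zeros are covered by countably many compact pieces of analytic graphs, each of which expresses one component of $y$ through $j$ and the other components. Each graph defines a chart of dimension $d-1$.

Now take a lift fitting our chart. If $j^mu\in K$ on its whole disc, then $j^mu\in K$ at a rational point, and this confines $u$ to a meagre set. Otherwise, by Baire's theorem in the plane, some smaller disc is mapped into one of the graphs. There the lift fits one of the countably many charts of dimension $d-1$, none of which is large. Hence our chart is not large either. This contradiction proves the claim.

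Let $D_x,D_t$ be the total derivatives on $S$, extended to $y$ by (\ref{chart}). Apply the claim to $D_tF-D_xG$, to $C(w)$ and to $E(w)(D_xw\,dx+D_tw\,dt)$. All three vanish identically. So, by the Frobenius theorem, for {\it every} solution $u$ and every $y_0$ with $(j^ku(0,0),y_0)\in\cal B$, equations (\ref{chart}) with $y(0,0)=y_0$ define a lift of $u$ near the origin. This lift depends smoothly on parameters.

From now on largeness is not needed. We shrink $\cal B$ so that the map $w:{\cal B}\to O$ has constant rank and its image is a submanifold ${\cal Z}\subset\cal P$.

\medskip
\noindent{\it Step 3. One wave.} Fix a point of $\cal B$, its image $w_*\in\cal Z$, and an analytic solution $u^0$ with the corresponding jet at the origin. In the explicit leading terms below, $r_i,\lambda^i,X_i,\Omega$ are evaluated at $w_*$. Choose $i\neq j$ and put
$$
m=k+s+1,\qquad \xi=x+\lambda^it,\qquad\zeta=x+\lambda^jt.
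$$
Consider the solutions of $S$ with Cauchy data
$$
u^0(x,0)+\varepsilon_1x^mr_i+\varepsilon_2x^mr_j,
$$
and their lifts (\ref{chart}) with the same $y_0$. Write $\delta_1,\delta_2,\delta_{12}$ for the derivatives $\partial_{\varepsilon_1},\partial_{\varepsilon_2},\partial_{\varepsilon_1}\partial_{\varepsilon_2}$ at $\varepsilon=0$. Write $O(q)$ for functions and forms whose Taylor series at the origin start in degree $\geq q$. Comparing lowest terms in the variations of (\ref{S}) gives
$$
\delta_1u=r_i\xi^m+O(m+1),\qquad \delta_2u=r_j\zeta^m+O(m+1),\qquad\delta_{12}u=O(2m).
$$
The $q$-jet of $w$ at the origin depends only on $y_0$ and $j^{k+q}u(0,0)$. Hence $\delta_1w$, $\delta_2w$ and $\delta_{12}w$ are all $O(s)$.

Let $P$ be the lowest nonzero homogeneous term of $\delta_1w$. The variation of (\ref{E}) gives $E(w_*)dP=0$. If $\deg P<m$, then $P$ is vertical, contrary to $(*)$. So $\deg P=m$, and the $u$-component of $P$ is $r_i\xi^m$. The derivative of $P$ along the lines $\xi={\rm const}$ is vertical and solves the same equation, so it vanishes by $(*)$. Thus $P=X\xi^m$, where $X$ projects to $r_i$ and $E(w_*)(X\otimes\theta^i)=0$. By the uniqueness in Step 1, $X=X_i$. We have shown that
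\begin{equation}\label{first}
\delta_1w=X_i\xi^m+O(m+1),\qquad\delta_2w=X_j\zeta^m+O(m+1).
\end{equation}
All our lifts take values in $\cal Z$, so the leading coefficient $X_i$ is tangent to $\cal Z$ at $w_*$. Since $w_*$ and $i$ were arbitrary, the fields $X_i$ are tangent to $\cal Z$ and satisfy $E(X_i\otimes\theta^i)=0$ everywhere on it.

\medskip
\noindent{\it Step 4. Two waves.} Pull $\omega$ back to the plane by our lifts and regard its values as vertical vectors. By (\ref{du}) we have $dw=\sum p_qX_q\theta^q+\omega$. Hence, by Step 3,
\begin{equation}\label{Eomega}
E(w)\,\omega=0.
\end{equation}
The leading terms (\ref{first}) cancel in $\omega$, so $\delta_1\omega$ and $\delta_2\omega$ are $O(m)$.

The mixed variation of (\ref{E}) reads
$$
E\,d(\delta_{12}w)+O(|\delta_{12}w|)=O(2m-1).
$$
A lowest term of $\delta_{12}w$ of degree less than $2m$ would be vertical and would contradict $(*)$. Therefore $\delta_{12}w=O(2m)$, and
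$$
\delta_{12}\omega=\hat\omega+O(2m),
$$
where the coefficients of $\hat\omega$ are homogeneous of degree $2m-1$.

Take the mixed variation of (\ref{Eomega}) in degree $2m-1$ and that of (\ref{domega}) in degree $2m-2$. In the first, the terms $\delta_1E\,\delta_2\omega$, $\delta_2E\,\delta_1\omega$ and $\delta_{12}E\,\omega$ are $O(2m)$. On the right of the second, every term is $O(2m-1)$ except the one in which $\Omega$ is evaluated on $d(\delta_1u)$ and $d(\delta_2u)$. We obtain
\begin{equation}\label{hat}
E(w_*)\,\hat\omega=0,\qquad d\hat\omega=-m^2\,\Omega(r_i,r_j)\,\xi^{m-1}\zeta^{m-1}\,d\xi\wedge d\zeta .
\end{equation}
Use $\xi,\zeta$ as coordinates. By (\ref{hat}) the form $\partial_\xi^m\hat\omega$ is closed. It is therefore the differential of a homogeneous vertical polynomial $P$ of degree $m$ with $E(w_*)dP=0$, and it vanishes by $(*)$. In the same way $\partial_\zeta^m\hat\omega=0$. So the coefficients of $\hat\omega$ have degree at most $m-1$ in each variable, while they are homogeneous of degree $2m-1$. Hence $\hat\omega=0$, and (\ref{hat}) gives $\Omega(r_i,r_j)=0$.

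Thus the $X_i$ span an integrable distribution on $\cal Z$. Its leaves are locally the images of hydrodynamic lifts.
\QED

\noindent{\bf Example.} An abelian relation of the characteristic web is a solution of
$$
\sum f_i\theta^i=0,\qquad d(f_i\theta^i)=0.
$$
Take $v=(f_1,\dots,f_n)\ne0$ and include the differential of the first equation in $E$. For $e\otimes\kappa$ in the kernel of $E$ we get $e_i\,\kappa\wedge\theta^i=0$, so at most one $e_i$ is nonzero. Then $\sum e_i\theta^i=0$ gives $e=0$, and the equations are of finite type.

Consequently, if the web has an abelian relation on a non-meagre set of solutions, then it has one with coefficients $f_i(u)$. The coefficient of $p_i$ in $d(f_i\theta^i)$ shows that $f_i\,r_i\lambda^i=0$. So the generic web of a genuinely nonlinear system has no abelian relations. For $n=3$ the conservation laws $f_i(u)\theta^i$ make all speeds constant, as in Theorem \ref{known}(i).

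\section{$n\times n$ systems with common webs ($n\geq3$)}\label{webs}

The next theorem describes all isomorphisms between a generic web of $S$ and the webs of $\tilde S$.

\begin{theorem}\label{iso}
Let $n\geq3$, let $\tilde S$ be nondegenerate and let $S$ be arbitrary. A generic solution $u$ of $S$ has the following property. Suppose that a local diffeomorphism $\psi$ carries the web of $u$ to the web of a solution $\tilde u$ of $\tilde S$. Then for each point $z$ in the domain of $\psi$ there is a reciprocal map $(\Phi,\alpha,\beta)$ from $S$ to $\tilde S$, defined near $u(z)$, such that
$$
\tilde u(\psi(z))=\Phi(u(z)),\qquad d\psi_z=(\alpha,\beta)\big|_{u(z)} .
$$
If $S$ is nondegenerate too, then every such $\Phi$ is a local diffeomorphism.
\end{theorem}

\Pf

There are finitely many ways to match the foliations, so we may fix one and number the families accordingly. Let $v=(\tilde u,A,B,M,N)$ with $\tilde u\in\tilde U$ and $BM-AN\neq0$. Put
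$$
\alpha=A\,dt+B\,dx,\qquad\beta=M\,dt+N\,dx,\qquad\tilde\theta^i=\alpha+\tilde\lambda^i(\tilde u)\beta .
$$
Given $\psi$ and $\tilde u$ as in the statement, the functions $\tilde u\circ\psi$ and the forms $(\alpha,\beta)=d\psi$ satisfy
\begin{equation}\label{webeq}
\tilde\theta^i\wedge\theta^i=0,\qquad d\alpha=d\beta=0,\qquad (\tilde l^i\,d\tilde u)\wedge\theta^i=0 .
\end{equation}
We take the first group as the constraints $C=0$. The equations $E\,dw=0$ consist of the other two groups and of $dC=0$.

Let us check that this system is of finite type. Suppose that $E(w)(e\otimes\kappa)=0$ with $\kappa\neq0$ and $e=(0,\delta\tilde u,\delta\alpha,\delta\beta)$. The second group in (\ref{webeq}) gives $\delta\alpha=a\kappa$ and $\delta\beta=b\kappa$ for some numbers $a,b$. On $\cal P$ the covectors $\theta^i$ and $\tilde\theta^i$ are proportional, so the remaining equations become
\begin{equation}\label{symbol}
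(\tilde l^i\,\delta\tilde u)\,\kappa\wedge\tilde\theta^i=0,\qquad
(a+b\tilde\lambda^i)\,\kappa\wedge\tilde\theta^i=d\tilde\lambda^i(\delta\tilde u)\,\alpha\wedge\beta .
\end{equation}
If $\kappa$ is proportional to none of the $\tilde\theta^i$, then $\delta\tilde u=0$. Otherwise we may assume that $\kappa=\tilde\theta^k$. Then $\delta\tilde u=c\,\tilde r_k$, and (\ref{symbol}) gives
$$
c\,\tilde r_k\tilde\lambda^i=(a+b\tilde\lambda^i)(\tilde\lambda^i-\tilde\lambda^k),\qquad i=1,\dots,n .
$$
For $c\neq0$ this says that $\tilde r_k$ moves the speeds by an infinitesimal M\"obius transformation fixing $\tilde\lambda^k$. Then $\tilde r_k\tilde\lambda^k=0$ and all cross-ratios are stationary along $\tilde r_k$, which is excluded. So $\delta\tilde u=0$ in all cases. Since $n\geq3$, we have $\kappa\wedge\tilde\theta^i\neq0$ for at least two values of $i$. For these, $a+b\tilde\lambda^i=0$. Hence $a=b=0$ and $e=0$.

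Now consider a hydrodynamic lift of (\ref{webeq}), with $\tilde u=\Phi(u)$. The forms $\alpha,\beta$ are closed on all solutions. The constraints say that the speeds (\ref{speed}) equal $\tilde\lambda^i\circ\Phi$. The last group of equations says that $\tilde l^i\,d\Phi(r_j)=0$ for $i\neq j$. Thus a hydrodynamic lift is a reciprocal map, and the first assertion follows from Theorem \ref{lift}.

Closedness of $\alpha$ and $\beta$ means that $r_kA=\lambda^kr_kB$ and $r_kM=\lambda^kr_kN$. Differentiating (\ref{speed}), we find
\begin{equation}\label{gn}
r_k(\tilde\lambda^k\circ\Phi)=\frac{BM-AN}{(M-\lambda^kN)^2}\;r_k\lambda^k .
\end{equation}
Moreover, (\ref{speed}) preserves cross-ratios. So if $d\Phi(r_k)=0$ at some point, then $r_k\lambda^k$ and the $r_k$-derivatives of all cross-ratios of $S$ vanish there. For nondegenerate $S$ this cannot happen. Each $d\Phi(r_k)$ is then a nonzero multiple of $\tilde r_k$, and $d\Phi$ is invertible.
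\QED

\noindent{\bf Remark.} The first assertion and its proof remain valid if $\tilde S$ has $\tilde n$ components, $3\leq\tilde n\leq n$, and only $\tilde n$ of the foliations of $S$ are matched. In that case $d\Phi$ annihilates the remaining $r_i$.

\begin{corollary}\label{hopf}
Let $n\geq3$, and let the web of $S$ be linearizable on every solution. Then, near each point of a dense open subset of $U$, a reciprocal transformation leads to speeds with $r_j\lambda^i=0$ for all $j\neq i$. For a system in Riemann invariants the result is $n$ uncoupled Hopf equations.
\end{corollary}

\Pf

Let $\tilde S$ be the genuinely nonlinear system $R^i_t=R^iR^i_x$ on the domain $R^1<\dots<R^n$. After a linear change of coordinates, any germ of a linear $n$-web is a characteristic web of $\tilde S$. Apply Theorem \ref{iso} to the restriction of $S$ to an arbitrary open subset of $U$. We obtain a reciprocal map defined somewhere in this subset. The new speeds are the components $\Phi^i$, and $r_j\Phi^i=0$ for $j\ne i$.
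\QED

For $n=3$ this is the implication left open in \cite{AFN}, in the analytic case. Theorem \ref{iso} also gives a uniqueness statement of Gronwall type for individual solutions.

\begin{corollary}
Let $S$ be nondegenerate, $n\geq3$, and suppose that its only reciprocal maps to itself are the dilations $\Phi={\rm id}$, $(\alpha,\beta)=c\,(dx,dt)$. Then the germ of a generic solution at any point is determined by the germ of its web, up to translations and dilations of $(x,t)$.
\end{corollary}

\Pf

By Theorem \ref{iso}, any isomorphism $\psi$ with the web of another solution $\tilde u$ satisfies $\tilde u\circ\psi=u$ and $d\psi=c(x,t)\,{\rm Id}$. Equality of mixed derivatives makes $c$ constant.
\QED

\noindent{\bf Example.} The reciprocal map in Theorem \ref{iso} may vary with $z$. A projective transformation of the plane carries the webs of $R^i_t=R^iR^i_x$ to webs of the same system. It is not reciprocal, but at each point it agrees to first order with a linear change of $x$ and $t$.

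\medskip
\noindent{\bf Example.} The Whitham equations of KdV for $g\geq1$ phases form a genuinely nonlinear system with $2g+1$ components \cite{Lev}. Any nondegenerate system whose webs occur among the Whitham webs is therefore, near a dense set of points, a reciprocal image of these equations. In particular it has Riemann invariants and is semi-Hamiltonian in the sense of \cite{Ts}, since reciprocal transformations preserve both properties \cite{F1}.

\section{B\"acklund maps}\label{back}

The following statement is a form of the standard fact that the characteristic variety of a system is intrinsic. We include a direct proof.

\begin{proposition}\label{char}
A B\"acklund map from $S$ to $\tilde S$ carries characteristics to characteristics.
\end{proposition}

\Pf

We work over the field of meromorphic functions of $x,t,y,u,u_1,u_2,\dots$ on the domain of the map. Put
$$
\vartheta(f)=df-(D_xf)\,dx-(D_tf)\,dt .
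$$
Let ${\cal M}_m$ be the span of the components of $\vartheta(y),\vartheta(u),\dots,\vartheta(u_m)$. Its dimension is $d+n(m+1)$. Total derivatives act on these forms as Lie derivatives, and they map ${\cal M}_m$ to ${\cal M}_{m+1}$ for $m\geq k$. For $m>k$ the operator $D_t-\lambda D_x$ sends $l^i\vartheta(u_m)$ to $(\lambda^i-\lambda)\,l^i\vartheta(u_{m+1})$ modulo ${\cal M}_m$. Hence the operator
$$
Q=(D_t-\lambda^1D_x)\cdots(D_t-\lambda^nD_x)
$$
maps ${\cal M}_m$ into ${\cal M}_{m+n-1}$ for $m>k$.

Define $\tilde\vartheta$ in the same way, using $\tilde x,\tilde t$. Let $\tilde{\cal M}_m$ be the span of the components of $\tilde\vartheta(\tilde u),\dots,\tilde\vartheta(\tilde u_m)$. By the independence assumption its dimension is $n(m+1)$. With $c=k+1$ we have $\tilde{\cal M}_0\subset{\cal M}_c$, and differentiation gives $\tilde{\cal M}_m\subset{\cal M}_{m+c}$.

Suppose that the $j$-th characteristic direction of $\tilde S$ is not a characteristic direction of $S$. Then each factor of $Q$ sends $\tilde l^j\tilde\vartheta(\tilde u_m)$ to a nonzero multiple of $\tilde l^j\tilde\vartheta(\tilde u_{m+1})$ modulo $\tilde{\cal M}_m$. Fix $L$, put $m=(n-1)L$, and consider the forms
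$$
Q^q\big(\tilde l^j\tilde\vartheta(\tilde u_{(n-1)(L-q)})\big),\qquad q=1,\dots,L .
$$
All of them lie in ${\cal M}_{m+c}$. The $q$-th one lies in $\tilde{\cal M}_{m+q}$ but not in $\tilde{\cal M}_{m+q-1}$, so they are independent modulo $\tilde{\cal M}_m$. Counting dimensions, we get
$$
n(m+1)+L\leq d+n(m+c+1).
$$
This is false for large $L$. So the $n$ characteristic directions of $\tilde S$ are those of $S$.
\QED

\centerline{\bf Proof of Theorem \ref{main}:}
\medskip

The implication (a) $\Rightarrow$ (c) is contained in Theorem \ref{iso}.

For (c) $\Rightarrow$ (b), take $y=(\tilde x,\tilde t)$ and $\tilde u=\Phi(u)$. Then $\tilde u_m$ equals $u_m$ multiplied by an invertible matrix, plus terms of lower order. This gives the required independence.

For (b) $\Rightarrow$ (a), Proposition \ref{char} shows that the web of $u$ is locally a web of $\tilde S$ whenever a suitable finite jet of $u$ lies in a certain nonempty open set. For small $T$ this condition defines a nonempty open subset of ${\cal S}_T$.
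\QED

\section{$3\times3$ systems with linearly degenerate fields}\label{deg}

All systems with constant speeds $\lambda^1,\lambda^2,\lambda^3$ have the same webs, whether or not they possess Riemann invariants. So Theorem \ref{main} needs some nonlinearity. It is less obvious that it can fail within the class of systems in Riemann invariants. For a constant $c\neq0$, let $S_c$ be the system
$$
R^1_t=0,\qquad R^2_t=\frac{R^2_x}{R^2},\qquad R^3_t=\frac{R^3_x}{R^2+c\,(R^1+R^2)},
$$
considered where its speeds are finite and distinct. Its second field is genuinely nonlinear, and the other two are linearly degenerate.

\begin{proposition}
On solutions with $R^2_x\neq0$, the systems $S_c$ and $S_{1/c}$ have the same characteristic webs. For $c\neq\pm1$ they are not reciprocally equivalent.
\end{proposition}

\Pf

On such a solution, $\xi=x$ and $\eta=R^2$ are local coordinates. The first two equations give
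$$
R^1=X(\xi),\qquad t=-\xi\eta-\int Y(\eta)\,d\eta,
$$
where $X$ and $Y$ are arbitrary functions with $\xi+Y\neq0$. The web consists of the foliations
$$
d\xi=0,\qquad d\eta=0,\qquad c\,\big(\eta+X(\xi)\big)\,d\xi=\big(\xi+Y(\eta)\big)\,d\eta ,
$$
and $R^3$ is any first integral of the third. Interchanging $\xi$ with $\eta$ and $X$ with $Y$ replaces $c$ by $1/c$. A preliminary translation of $x$ ensures that the new solution lies in the domain of $S_{1/c}$. This proves the first claim.

For the second claim we use one of the reciprocal invariants of \cite{F1,F4}, the form
$$
g\,dR^2,\qquad g=\frac{(\lambda^1-\lambda^3)\,\partial_2\lambda^2}{(\lambda^2-\lambda^1)(\lambda^2-\lambda^3)},\qquad \partial_i=\partial/\partial R^i .
$$
Its invariance follows at once from (\ref{speed}) and (\ref{gn}). For $S_c$ one finds
$$
g=\frac1{c\,(R^1+R^2)} .
$$
An equivalence between $S_c$ and $S_{1/c}$ must preserve the second family, which is the only genuinely nonlinear one. It cannot interchange the other two, because $g$ depends on $R^1$ and not on $R^3$. So it acts by reparametrizing each $R^i$ separately. Such changes preserve the quantity
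$$
\frac{\partial_1g}{\partial_1\partial_2\log|g|}=-\frac1c .
$$
Hence $1/c=c$.
\QED

\noindent{\bf Remark.} In the original variables, the correspondence between $S_c$ and $S_{1/c}$ is
$$
\tilde x=R^2,\quad \tilde t=-xR^2-\int R^1dx,\quad \tilde R^1=-x-\frac1{R^2_t},\quad\tilde R^2=x,\quad\tilde R^3=R^3 .
$$
It turns a genuinely nonlinear field into a linearly degenerate one. By (\ref{gn}), no reciprocal equivalence can do this.

\section{Concluding remarks}

Theorem \ref{main} shows that, for nondegenerate systems with at least three components, every reciprocally invariant property is a property of the characteristic webs. Integrability is one such property, and it would be useful to have an explicit web criterion for it.

Two further questions remain. The first is to list all pairs of degenerate systems in Riemann invariants that share their webs without being equivalent. We do not know whether all of them come from the exchange of fields seen in Section \ref{deg}. The second is whether analyticity of the coefficients, used in Steps 1 and 2 of the proof of Theorem \ref{lift}, can be replaced by smoothness.

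Finally, our statements concern generic solutions. They do not address the Gronwall conjecture for an individual linear 3-web; see \cite{GMS,PP} for that problem.

\begin{thebibliography}{99}

\bibitem{AFN} S.I. Agafonov, E.V. Ferapontov and V.S. Novikov, Quasilinear systems with linearizable characteristic webs, arXiv:1606.02175.

\bibitem{BB} W. Blaschke and G. Bol, Geometrie der Gewebe, Springer, Berlin, 1938.

\bibitem{F1} E.V. Ferapontov, Reciprocal transformations and their invariants, Differential Equations {\bf 25} (1989) 898--905.

\bibitem{F2} E.V. Ferapontov, Systems of three differential equations of hydrodynamic type with hexagonal 3-web of characteristics on the solutions, Funct. Anal. Appl. {\bf 23} (1989) 151--153.

\bibitem{F3} E.V. Ferapontov, Integration of weakly nonlinear semi-Hamiltonian systems of hydrodynamic type by methods of the theory of webs, Mat. Sb. {\bf 181} (1990) 1220--1235.

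\bibitem{F4} E.V. Ferapontov, Invariant description of solutions of hydrodynamic type systems in hodograph space: hydrodynamic surfaces, arXiv:nlin/0106040.

\bibitem{GMS} J. Grifone, Z. Muzsnay and J. Saab, Linearizable 3-webs and the Gronwall conjecture, arXiv:math/0602535.

\bibitem{KV} I.S. Krasil'shchik and A.M. Vinogradov, Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations, Acta Appl. Math. {\bf 15} (1989) 161--209.

\bibitem{Lev} C.D. Levermore, The hyperbolic nature of the zero dispersion KdV limit, Comm. Partial Differential Equations {\bf 13} (1988) 495--514.

\bibitem{Maj} A. Majda, Compressible fluid flow and systems of conservation laws in several space variables, Springer, New York, 1984.

\bibitem{PP} J.V. Pereira and L. Pirio, An invitation to web geometry, arXiv:1107.0595.

\bibitem{Sp} D.C. Spencer, Overdetermined systems of linear partial differential equations, Bull. Amer. Math. Soc. {\bf 75} (1969) 179--239.

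\bibitem{Ts} S.P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, Math. USSR Izv. {\bf 37} (1991) 397--419.

\end{thebibliography}

\end{document}
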